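\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vphi}{\varphi}
\newcommand{\mr}[1]{\mathring{#1}}
\newcommand{\ap}{\mathrm{ap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{A short proof of irreducibility and weak spectral gap in free products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\vphi)$ be a free product of two von Neumann algebras, and let $Q$ be either a free product subalgebra or the centralizer of $\vphi$. Garcia Guinto, Giritlioglu, Kumar R., Lee, and Nelson determined when the diffuse summand of $Q$ is irreducible in the matching corner of the ultrapower $M^\omega$. We derive both of their theorems from one computation with a projection on the Fock space. The argument needs no amalgamated free products and no change of state. It also does not assume Ueda's factoriality and fullness theorems, and so gives a new proof of them.
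\end{abstract}

\maketitle

\section*{Introduction}

Let $M_1$ and $M_2$ be von Neumann algebras different from $\C$, with faithful normal states $\vphi_1$ and $\vphi_2$. Throughout this article we write
\[
    (M,\vphi):=(M_1,\vphi_1)*(M_2,\vphi_2).
\]
After partial results of Dykema and Barnett \cite{Dyk93,Dyk94,Bar95}, Ueda proved that the diffuse summand of $M$ is a full factor except when $M_1$ and $M_2$ are both two-dimensional \cite[Theorem 4.1]{Ued11a}. Garcia Guinto, Giritlioglu, Kumar R., Lee, and Nelson recently found the following relative version \cite[Theorem A]{GGKLN26}, and our purpose is to give it a short and direct proof.

\begin{thmalpha}[Theorem~\ref{thm:subalgebras}]\label{introthm:A}
For $i=1,2$, let $\C\neq N_i\leq M_i$ be the range of a $\vphi_i$-preserving faithful normal conditional expectation. Put $N:=N_1\vee N_2$ and write $z$ for the unit of its diffuse summand. These conditions are equivalent:
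\begin{enumerate}[label=(\roman*)]
    \item $\dim(N_1)+\dim(N_2)\geq 5$;
    \item $Nz$ is a factor;
    \item $(Nz)'\cap(zMz)^\omega=\C z$ for all $\omega\in\beta\N\setminus\N$.
\end{enumerate}
\end{thmalpha}

\noindent The proof in \cite{GGKLN26} extends Ueda's asymptotic orthogonality estimate to amalgamated free products. This requires an auxiliary state with diffuse centralizer, a Connes cocycle, and a five-fold decomposition of $L^2(M)$. Two changes of amalgam then produce an irreducible corner, and Ueda's theorem is invoked to pass from that corner to $z$.

The second main result of \cite{GGKLN26} concerns the centralizer $M^\vphi$. Its proof there relies in addition on Ueda's theorem about free products of almost periodic states \cite[Section 2]{Ued11b}. Our method covers this result too. Below, $M_i^{(\vphi_i,\ap)}$ is the algebra generated by the eigenoperators of the modular group of $\vphi_i$.

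\begin{thmalpha}[Theorem~\ref{thm:centralizer}]\label{introthm:B}
Assume $M_1^{\vphi_1}\neq\C\neq M_2^{\vphi_2}$, and write $z$ for the unit of the diffuse summand of $M^\vphi$. These conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $\dim(M_1^{(\vphi_1,\ap)})+\dim(M_2^{(\vphi_2,\ap)})\geq 5$;
    \item $M^\vphi z$ is a factor;
    \item $(M^\vphi z)'\cap(zMz)^\omega=\C z$ for all $\omega\in\beta\N\setminus\N$.
\end{enumerate}
\end{thmalpha}

\noindent Here is the idea. Take a subalgebra $A\leq M_1^{\vphi_1}$ of dimension one or two, and let $R$ project onto the reduced words whose first letter lies in $M_1\ominus A$. Suppose $(x_n)$ almost commutes with a diffuse subalgebra of $A\vee M_2$ that has unit $e$ and is invariant under the modular group. Then $Rx_ne\Omega\to0$. If $(x_n)$ also almost commutes with a suitable word $y$ of length three, then applying $R$ to the relation $eyx_ne\Omega\approx x_neye\Omega$ shows that $ye\Omega$ is an approximate eigenvector for $(x_n)$. It follows that the relative commutant acts by scalars on a corner (Theorem~\ref{thm:scalar}). These corners are so plentiful that, away from their common central support, one of $N_1,N_2$ reduces to $\C$ and the other is atomic. This proves Theorem~\ref{introthm:A}.

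Apart from general facts about modular theory, conditional expectations, and ultrapowers, the only result we quote is the description of the algebra generated by two free projections, which \cite{Ued11a} and \cite{GGKLN26} also use. In particular, neither of Ueda's theorems is assumed. Their factoriality and fullness assertions are special cases of Theorems~\ref{introthm:A} and~\ref{introthm:B} (see also Remark~\ref{rem:finite}). We do not revisit his type classification, or the applications to graph products in \cite{GGKLN26}.

Several ingredients have precedents. The algebras $A$ and $A\vee M_2$, and the use of an eigenoperator to conjugate a centered element inside the centralizer, are taken from \cite{GGKLN26}. The vanishing of a first-letter projection on central sequences goes back to Popa \cite{Pop83a}; see \cite{Ued11a,HU16} for arbitrary states. Our use of it is closest to the work of Boutonnet and Houdayer on amenable absorption \cite{BH18}, which follows \cite{BC15,Oza15} and contains the identity in Lemma~\ref{lem:R}(d). That work was applied to amalgamated free product factors in \cite{HI20}. Testing against small projections is in the spirit of \cite{Pop83b}, Proposition~\ref{prop:vanishing}(b) is a variant of \cite[Theorem 1.1]{IPP08}, and commutation with the right action modulo compact operators is familiar from \cite{Oza06}. What we add is the eigenvector identity \eqref{eqn:eigenvector} and the direct passage from it to the whole diffuse summand.

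\section{Preliminaries}

We write $Q\leq M$ for a unital von Neumann subalgebra, and $d(Q)$ for the unit of its diffuse summand. Thus $Qd(Q)$ has no minimal projections, while $Q(1-d(Q))$ is \emph{atomic}, that is, a direct sum of type $\mathrm{I}$ factors. Let $\Omega$ be the cyclic vector in $\cH:=L^2(M,\vphi)$, let $J$ be the modular conjugation, and let $\sigma^\vphi$ be the modular group, whose fixed point algebra is $M^\vphi$. A non-zero $u\in M$ is an \emph{eigenoperator} with eigenvalue $\lambda>0$ if $\sigma_t^\vphi(u)=\lambda^{it}u$ for all $t\in\R$.

Call $Q\leq M$ \emph{invariant} if $\sigma^\vphi$ preserves it. By Takesaki's theorem \cite[Theorem IX.4.2]{Tak03}, this happens exactly when $Q$ is the range of a $\vphi$-preserving normal conditional expectation. In that case $\sigma^\vphi$ and $J$ restrict to the modular group and conjugation of $(Q,\vphi|_Q)$, and any $m\in M$ with $m\Omega\in\overline{Q\Omega}$ belongs to $Q$. Moreover, if $X\subset M$ is a linear subspace with $XQ\subset X$, then the projection onto $\overline{X\Omega}$ commutes with $JQJ$, because $J\sigma^\vphi_{i/2}(a)^*Jm\Omega=ma\Omega$ for $m\in M$ and analytic $a\in Q$. Both $M_1$ and $M_2$ are invariant \cite{Bar95,Dyk94}.

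Put $\mr{Q}:=Q\cap\ker\vphi$ and $\mr{a}:=a-\vphi(a)$. A \emph{reduced word} is a non-empty product of letters taken alternately from $\mr{M}_1$ and $\mr{M}_2$. The space $\cH$ is the Fock space, in which $\Omega$ is the vacuum and a reduced word applied to $\Omega$ is the tensor product of its letters \cite{VDN92}. In particular, if $f,g\in M_i$ are projections and $w$ is a reduced word that starts and ends in $\mr{M}_j$ with $j\neq i$, then
\begin{equation}\label{eqn:nonzero}
    \|fwg\Omega\|^2=\vphi(f)\vphi(g)\|w\Omega\|^2.
\end{equation}

Fix an arbitrary $\omega\in\beta\N\setminus\N$; all limits in $n$ are taken along $\omega$. An element $x$ of the Ocneanu ultrapower $M^\omega$ (see \cite{Ocn85,AH14}) is represented by a bounded sequence $(x_n)$ in $M$. If $x$ commutes with $m\in M$, then $[x_n,m]\to0$ strongly. The state $\vphi^\omega(x):=\lim\vphi(x_n)$ is faithful, and $(zMz)^\omega=zM^\omega z$ for projections $z\in M$.

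We will use the following classical computation.

\begin{thm}[{\cite[Example 3.6.7]{VDN92}, \cite[Theorem 1.1]{Dyk93}}]\label{thm:two_projections}
Let $p\in M_1$ and $q\in M_2$ be projections other than $0$ and $1$, and put $D:=\{p,q\}''$ and $e:=d(D)$. Then $De\cong L^\infty[0,1]\otimes M_2(\C)$, with $pe$ corresponding to $1\otimes e_{11}$. The projection $1-e$ is the sum of the meets $p'\wedge q'$ over $p'\in\{p,1-p\}$ and $q'\in\{q,1-q\}$, and
\[
    \vphi(p'\wedge q')=\max\{0,\vphi(p')+\vphi(q')-1\}.
\]
\end{thm}

We call any of $p,1-p,q,1-q$ on which $\vphi$ is smallest the \emph{lightest} of the four. The two meets below it vanish, so the lightest projection lies under $e$.

\begin{lem}\label{lem:monotone}
If $D\leq Q$ are invariant subalgebras of $M$, then $d(D)\leq d(Q)$.
\end{lem}
\begin{proof}
The projection $r:=d(D)(1-d(Q))$ lies in $M^\vphi$ and commutes with $D$. If $r\neq0$, Takesaki's theorem gives a faithful normal conditional expectation from the atomic algebra $rQr$ onto the diffuse algebra $Dr$. This is impossible, since the range of such an expectation is atomic \cite{Tom59}.
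\end{proof}

Given $Q\leq M$, say that a projection $f\in Q$ is \emph{$Q$-scalar} if $xf\in\C f$ for every $x\in Q'\cap M^\omega$. This property passes to subprojections in $Q$. Condition (iii) of Theorems~\ref{introthm:A} and~\ref{introthm:B} asks that $d(Q)$ be $Q$-scalar, for $Q=N$ and $Q=M^\vphi$ respectively.

\begin{lem}\label{lem:support}
If $f\neq0$ is $Q$-scalar, then so is its central support $s$ in $Q$. In particular, $Qs$ is a factor.
\end{lem}
\begin{proof}
If $x\in Q'\cap M^\omega$ and $xf=\alpha f$, then $(x-\alpha)Qf=0$, and hence $(x-\alpha)s=0$.
\end{proof}

\section{Subalgebras of free products}

Fix a non-zero projection $p\in M_1^{\vphi_1}$, possibly $p=1$, and consider the invariant subalgebras
\[
    A:=\C p+\C(1-p)\qquad\text{and}\qquad B:=A\vee M_2.
\]
Let $E\colon M\to A$ be the $\vphi$-preserving conditional expectation. Then $V:=M_1\cap\ker E$ is a self-adjoint $A$-bimodule contained in $\mr{M}_1$. Let $\cK$ be the closed span of $\Omega$ and the vectors $w\Omega$, where $w$ is a reduced word starting in $\mr{M}_2$. Since $\cH\cong L^2(M_1,\vphi_1)\otimes\cK$ and $M_1=A\oplus V$, we have
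\[
    \cH=\overline{\operatorname{span}}\,A\cK\ \oplus\ \overline{\operatorname{span}}\,V\cK.
\]
Let $R$ be the projection onto the second summand, which is spanned by the reduced words starting in $V$.

\begin{lem}\label{lem:R}
The projection $R$ has the following properties.
\begin{enumerate}[label=(\alph*)]
    \item $RbR=E[b]R$ for all $b\in B$.
    \item An element $m\in M$ lies in $B$ if and only if $Rbm\Omega=0$ for all $b\in B$.
    \item $R$ commutes with $JBJ$, and $[R,T]$ has finite rank for all $T\in JM_1J$.
    \item $y(1-R)=Ry(1-R)$ for all $y\in V\mr{M}_2V$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(a):} A $\sigma$-weakly dense subspace of $B$ is spanned by $A$ and the sets $AwA$, where $w\in B$ is a reduced word starting and ending in $\mr{M}_2$. For such $w$ we have $E[w]=0$, and also $RwR=0$ because $wV\cK\subset\cK$. As $R$ commutes with $A$, the formula follows.

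\noindent\textbf{(b):} The space $\overline{B\Omega}$ is spanned by $\Omega$ and reduced words with letters in $\mr{A}\cup\mr{M}_2$. Hence $RB\Omega=0$, and so $B\Omega\perp BR\cH$. By splitting letters along $\mr{M}_1=\mr{A}\oplus V$, we can write any reduced word as an element of $B$ plus a sum of terms $bw$, with $b\in B$ and $w$ a reduced word starting in $V$. Therefore $\overline{B\Omega}=(BR\cH)^\perp$, which gives the claim.

\noindent\textbf{(c):} Let $X$ be the span of the reduced words starting in $V$. Multiplying a reduced word on the right by an element of $M_i$ can alter only its last letter, and only if that letter is in $M_i$. Thus $XM_2\subset X$, $XA\subset X$, and $(X+A)M_1\subset X+A$. So $R$ commutes with $JM_2J$ and $JAJ$, while the sum of $R$ and the finite rank projection onto $A\Omega$ commutes with $JM_1J$.

\noindent\textbf{(d):} We have $yA\cK\subset V\mr{M}_2V\cK\subset V\cK$.
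\end{proof}

\begin{prop}\label{prop:vanishing}
Let $D\leq B$ be invariant and put $e:=d(D)$. Let $(x_n)$ represent an element of $D'\cap M^\omega$, and let $x_\infty\in M$ be its weak limit. Then:
\begin{enumerate}[label=(\alph*)]
    \item $\|Rbx_ne\Omega\|\to0$ for all $b\in B$;
    \item $x_\infty e\in B$;
    \item $R(x_n-x_\infty)e\to0$ strongly.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(a):} We may assume $\|x_n\|\leq1$. By Lemma~\ref{lem:R}(c), the weak limit of $x_n^*b^*Rbx_n$ commutes with $JDJ$. Its compression to $\overline{D\Omega}$ is therefore given by a positive element $h\in D$. For any projection $f\in D$ we have
\[
    \vphi(fhf)=\lim\|Rbx_nf\Omega\|^2=\lim\|Rbfx_nf\Omega\|^2\leq\|Rbfb^*R\|\,\vphi(f)\leq\|E[bfb^*]\|\,\vphi(f),
\]
using Lemma~\ref{lem:R}(a) in the last step. By the first equality, it suffices to show $he=0$. If not, $he$ has a non-zero spectral projection $g\leq e$ with $hg\geq\varepsilon g$ for some $\varepsilon>0$. Then $\|E[bfb^*]\|\geq\varepsilon$ for all non-zero projections $f\in gDg$. Since $gDg$ is diffuse, it contains non-zero projections $f_k$ tending strongly to $0$. But $A$ is finite dimensional, so $\|E[bf_kb^*]\|\to0$, a contradiction.

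\noindent\textbf{(b):} By (a), $Rbx_\infty e\Omega=0$ for all $b\in B$. Now apply Lemma~\ref{lem:R}(b).

\noindent\textbf{(c):} Put $m_n:=(x_n-x_\infty)e$. The vectors $\xi$ with $\|Rm_n\xi\|\to0$ form a closed subspace, which contains $\Omega$ by (a) and (b). For $T\in JM_1J\cup JM_2J$ we have
\[
    Rm_nT\xi=TRm_n\xi+[R,T]m_n\xi.
\]
The last term tends to $0$ in norm, because $m_n\xi\to0$ weakly and $[R,T]$ has finite rank. So the subspace is invariant under $JM_1J$ and $JM_2J$, and hence equals $\cH$.
\end{proof}

Both main theorems rest on the next computation.

\begin{thm}\label{thm:scalar}
Let $D\leq B$ be an invariant subalgebra containing $p$, and put $e:=d(D)$. Let $y:=v\ell v^*$, where $0\neq v\in pV$ and $0\neq\ell=\ell^*\in\mr{M}_2$. Then $xpe\in\C pe$ for every $x\in(D\cup\{y\})'\cap M^\omega$.
\end{thm}
\begin{proof}
We may assume $pe\neq0$. Note that $y=y^*=py\neq0$. Parts (a) and (d) of Lemma~\ref{lem:R} give
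\begin{equation}\label{eqn:pingpong}
    Rby(1-R)=E[b]y(1-R)=\frac{\vphi(bp)}{\vphi(p)}\,y(1-R)\qquad b\in B.
\end{equation}
Taking $b=e$ and evaluating at $\Omega$ shows that $ey\neq0$. Hence $ye\neq0$, and so $\eta:=ye\Omega\neq0$.

Let $(x_n)$ represent $x$, and write $\approx$ between sequences of vectors whose difference tends to $0$ in norm. Then
\[
    \frac{\vphi(pe)}{\vphi(p)}\,x_n\eta
    \ \approx\ \frac{\vphi(pe)}{\vphi(p)}\,yx_ne\Omega
    \ \approx\ Reyx_ne\Omega
    \ \approx\ Rx_ne\eta
    \ \approx\ Rx_\infty e\eta
    \ =\ \frac{\vphi(x_\infty pe)}{\vphi(p)}\,\eta.
\]
The first and third steps hold because $x$ commutes with $y$ and $e$. The second is \eqref{eqn:pingpong} with $b=e$, as $Rx_ne\Omega\approx0$ by Proposition~\ref{prop:vanishing}(a). The fourth is Proposition~\ref{prop:vanishing}(c). The last is \eqref{eqn:pingpong} with $b=x_\infty e\in B$, applied to $e\Omega\in\ker R$. We have shown that
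\begin{equation}\label{eqn:eigenvector}
    x_n\eta\to\chi(x)\eta,\qquad\text{where }\chi(x):=\frac{\vphi^\omega(xpe)}{\vphi(pe)},
\end{equation}
for every $x$ in the $*$-algebra $(D\cup\{y\})'\cap M^\omega$.

After subtracting a scalar from $x$, we may suppose $\chi(x)=0$. Then $x_n\eta\to0$, and so $x_n^*x_n\eta\to0$. Applying \eqref{eqn:eigenvector} to $x^*x$ yields $\chi(x^*x)=0$. Since $x$ commutes with $pe$ and $\vphi^\omega$ is faithful, this means $xpe=0$.
\end{proof}

\begin{cor}\label{cor:lightest}
Suppose $p\neq1$, let $q\in M_2^{\vphi_2}$ be a projection other than $0$ and $1$, and let $v$ be a non-zero element of $pV$ or of $(1-p)V$. If $Q\leq M$ contains $p$, $q$, and $v\mr{q}v^*$, then the lightest of $p,1-p,q,1-q$ is $Q$-scalar.
\end{cor}
\begin{proof}
By symmetry we may assume $v\in pV$. Theorem~\ref{thm:scalar} with $D=\{p,q\}''$ shows that $pe$ is $Q$-scalar. By Theorem~\ref{thm:two_projections}, its central support in $Q$ dominates $e$, which dominates the lightest projection. Now apply Lemma~\ref{lem:support}.
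\end{proof}

\begin{thm}[Theorem~\ref{introthm:A}]\label{thm:subalgebras}
Let $\C\neq N_i\leq M_i$ be invariant for $i=1,2$, and put $N:=N_1\vee N_2$ and $z:=d(N)$. These conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $\dim(N_1)+\dim(N_2)\geq 5$;
    \item $Nz$ is a factor;
    \item $(Nz)'\cap(zMz)^\omega=\C z$ for all $\omega\in\beta\N\setminus\N$.
\end{enumerate}
\end{thm}
\begin{proof}
Diagonalize the density of $\vphi$ on the atomic summand of $N_i$. This writes $1-d(N_i)$ as the sum of a possibly empty family $\mathcal{P}_i\subset M_i^{\vphi_i}$ of minimal projections of $N_i$. None of them equals $1$, since $N_i\neq\C$. Either some $d(N_i)$ is non-zero or both families are non-empty, so $z\neq0$ by Lemma~\ref{lem:monotone} and Theorem~\ref{thm:two_projections}. Thus (iii) implies (ii). If (i) fails, then $N_1\cong N_2\cong\C^2$ and (ii) fails by Theorem~\ref{thm:two_projections}.

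Now assume (i), say with $\dim(N_1)\geq3$. Any two non-zero projections $f,g\in N_1\cup N_2$ satisfy $fNg\neq0$: use $\vphi(fg)=\vphi(f)\vphi(g)$ if they lie in different algebras, and \eqref{eqn:nonzero} otherwise. So by Lemma~\ref{lem:support}, all non-zero $N$-scalar projections in $N_1\cup N_2$ have the same central support $s$ in $N$, and $s$ is $N$-scalar. (Put $s:=0$ if there are none.) Let $c:=1-s$. We will show that $Nc$ is atomic. Then $z\leq s$, which proves (iii). We may assume $c\neq0$.

Apply Theorem~\ref{thm:scalar} with $p=1$, $D=N_2$, $v\in\mr{N}_1$, and $\ell\in\mr{N}_2$. It shows that $d(N_2)$ is $N$-scalar, and by symmetry so is $d(N_1)$. Thus $c\leq1-d(N_i)$ for $i=1,2$. In particular $N_1c$ and $N_2c$ are atomic, and there are $p\in\mathcal{P}_1$ and $q\in\mathcal{P}_2$ with $pc\neq0$ and $qc\neq0$.

Form $A$ and $E$ from this $p$. As $\dim(N_1)\geq3$, there is some $u\in N_1\setminus A$. Let $v$ be a non-zero element among $p(u-E[u])$ and $(1-p)(u-E[u])$. By Corollary~\ref{cor:lightest}, one of $p,1-p,q,1-q$ is $N$-scalar, and hence orthogonal to $c$. It is neither $p$ nor $q$, so $c\leq p$ or $c\leq q$. If $c\leq q$, then $N_2c=qN_2qc=\C c$, and therefore $Nc=N_1c$. If $c\leq p$, then likewise $Nc=N_2c$. In both cases $Nc$ is atomic.
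\end{proof}

\begin{rem}\label{rem:finite}
The proof also recovers Ueda's result that $N(1-z)$ is finite dimensional. Under (i) we have $z=s$, since $0\neq z\leq s$ and $Ns$ is a factor. Suppose $0\neq c\leq q$, the case $c\leq p$ being similar. By Corollary~\ref{cor:lightest}, every $p'\in\mathcal{P}_1$ with $\vphi(p')<\min\{\vphi(q),\vphi(1-q)\}$ is orthogonal to $c$. Only finitely many members of $\mathcal{P}_1$ remain, so the unit of $N(1-z)=N_1c$ is a finite sum of minimal projections.$\hfill\blacksquare$
\end{rem}

\section{The centralizer of the free product state}

In this section $N_i:=M_i^{(\vphi_i,\ap)}$ is the invariant subalgebra generated by the eigenoperators in $M_i$, and $N:=N_1\vee N_2$. The following lemma is known (see \cite[Proposition 3.2]{GGKLN26}, and compare \cite[Lemma 7]{Bar95}). We include the usual argument for completeness.

\begin{lem}\label{lem:centralizer}
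One has $M^\vphi\leq N$.
\end{lem}
\begin{proof}
Let $a\in M_i$ and $\lambda>0$. Any weak limit point of $\frac1T\int_0^T\lambda^{-it}\sigma_t^\vphi(a)\,dt$ as $T\to\infty$ is zero or an eigenoperator. By the mean ergodic theorem, it sends $\Omega$ to the component of $a\Omega$ in the $\lambda$-eigenspace of the modular operator $\Delta_{\vphi_i}$. So all eigenvectors of $\Delta_{\vphi_i}$ lie in $\overline{N_i\Omega}$.

On each tensor summand of the Fock space, $\Delta_\vphi^{it}$ is the tensor product of the modular unitaries of the legs. View a fixed vector in such a summand as a Hilbert--Schmidt operator $S$ with values in one chosen leg. Then $SS^*$ is compact and commutes with the modular unitaries of that leg, so the closed range of $S$ is spanned by their eigenvectors. This holds for every leg, and so the vector lies in $\overline{N\Omega}$. Hence $M^\vphi\Omega\subset\overline{N\Omega}$, and the lemma follows because $N$ is invariant.
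\end{proof}

\begin{thm}[Theorem~\ref{introthm:B}]\label{thm:centralizer}
Assume $M_1^{\vphi_1}\neq\C\neq M_2^{\vphi_2}$, and put $z:=d(M^\vphi)$. These conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $\dim(M_1^{(\vphi_1,\ap)})+\dim(M_2^{(\vphi_2,\ap)})\geq 5$;
    \item $M^\vphi z$ is a factor;
    \item $(M^\vphi z)'\cap(zMz)^\omega=\C z$ for all $\omega\in\beta\N\setminus\N$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $Q:=M^\vphi$. Choose projections $p\in M_1^{\vphi_1}$ and $q\in M_2^{\vphi_2}$ other than $0$ and $1$, and let $f$ be the lightest of $p,1-p,q,1-q$. We have $\{p,q\}''\leq Q\leq N$ by Lemma~\ref{lem:centralizer}, so Theorem~\ref{thm:two_projections} and Lemma~\ref{lem:monotone} give
\begin{equation}\label{eqn:chain}
    0\neq f\leq z\leq d(N).
\end{equation}
In particular (iii) implies (ii). If (i) fails, then $Q=N=\{p,q\}''$ and (ii) fails by Theorem~\ref{thm:two_projections}.

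Now assume (i), say with $\dim(N_1)\geq3$, and form $A$ and $E$ from $p$. There is an eigenoperator $u_0\in M_1\setminus A$. Let $v$ be a non-zero element among $p(u_0-E[u_0])$ and $(1-p)(u_0-E[u_0])$. Since $E[u_0]=0$ unless $u_0\in Q$, the element $v$ is again an eigenoperator, and so $v\mr{q}v^*\in Q$. By Corollary~\ref{cor:lightest} and Lemma~\ref{lem:support}, the central support $s$ of $f$ in $Q$ is $Q$-scalar and $Qs$ is a factor.

We claim that $s$ is central in $N$. The eigenoperators in $M_1\cup M_2$ form a self-adjoint generating set for $N$, so it suffices to show $(1-s)us=0$ for each such $u$. This is clear if the eigenvalue $\lambda$ of $u$ is $1$. Otherwise $\vphi(u)=0$. If $u$ and $f$ lie in different free components, put $u':=fuf$. If they lie in the same one, put $u':=fauaf$, where $a\in\{\mr{p},\mr{q}\}$ comes from the other component. By \eqref{eqn:nonzero}, $u'$ is non-zero, and it is an eigenoperator with eigenvalue $\lambda$. Therefore $uQu'^*\subset Qf\subset Qs$, and so
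\[
    (1-s)u\,Q\,u'^*u'=0.
\]
As $u'^*u'$ is a non-zero element of the factor $Qs$, we get $(1-s)us=0$. This proves the claim.

By Theorem~\ref{thm:subalgebras}, $Nd(N)$ is a factor, and $sd(N)\geq f\neq0$ by \eqref{eqn:chain}. Hence $s\geq d(N)\geq z$. So $z$ is $Q$-scalar, which is (iii).
\end{proof}

\begin{thebibliography}{GGKLN26}

\bibitem[AH14]{AH14}
H.~Ando and U.~Haagerup, \emph{Ultraproducts of von Neumann algebras}, J. Funct. Anal. \textbf{266} (2014), 6842--6913.

\bibitem[Bar95]{Bar95}
L.~Barnett, \emph{Free product von Neumann algebras of type III}, Proc. Amer. Math. Soc. \textbf{123} (1995), 543--553.

\bibitem[BC15]{BC15}
R.~Boutonnet and A.~Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.

\bibitem[BH18]{BH18}
R.~Boutonnet and C.~Houdayer, \emph{Amenable absorption in amalgamated free product von Neumann algebras}, Kyoto J. Math. \textbf{58} (2018), 583--593.

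\bibitem[Dyk93]{Dyk93}
K.~Dykema, \emph{Free products of hyperfinite von Neumann algebras and free dimension}, Duke Math. J. \textbf{69} (1993), 97--119.

\bibitem[Dyk94]{Dyk94}
K.~Dykema, \emph{Factoriality and Connes' invariant $T(\mathcal{M})$ for free products of von Neumann algebras}, J. Reine Angew. Math. \textbf{450} (1994), 159--180.

\bibitem[GGKLN26]{GGKLN26}
A.~Garcia Guinto, F.~E. Giritlioglu, R.~Kumar R., Y.~Lee, and B.~Nelson, \emph{Irreducibility and weak spectral gap in free product von Neumann algebras}, preprint (2026), arXiv:2608.21270.

\bibitem[HI20]{HI20}
C.~Houdayer and Y.~Isono, \emph{Factoriality, Connes' type III invariants and fullness of amalgamated free product von Neumann algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1495--1532.

\bibitem[HU16]{HU16}
C.~Houdayer and Y.~Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 489--516.

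\bibitem[IPP08]{IPP08}
A.~Ioana, J.~Peterson, and S.~Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. \textbf{200} (2008), 85--153.

\bibitem[Ocn85]{Ocn85}
A.~Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math., vol. 1138, Springer, 1985.

\bibitem[Oza06]{Oza06}
N.~Ozawa, \emph{A Kurosh-type theorem for type $\mathrm{II}_1$ factors}, Int. Math. Res. Not. (2006), Art. ID 97560.

\bibitem[Oza15]{Oza15}
N.~Ozawa, \emph{A remark on amenable von Neumann subalgebras in a tracial free product}, 2015, arXiv:1501.06373.

\bibitem[Pop83a]{Pop83a}
S.~Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\bibitem[Pop83b]{Pop83b}
S.~Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

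\bibitem[Tak03]{Tak03}
M.~Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia Math. Sci., vol. 125, Springer, 2003.

\bibitem[Tom59]{Tom59}
J.~Tomiyama, \emph{On the projection of norm one in $W^*$-algebras, III}, T\^ohoku Math. J. (2) \textbf{11} (1959), 125--129.

\bibitem[Ued11a]{Ued11a}
Y.~Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras}, Adv. Math. \textbf{228} (2011), 2647--2671.

\bibitem[Ued11b]{Ued11b}
Y.~Ueda, \emph{On type $\mathrm{III}_1$ factors arising as free products}, Math. Res. Lett. \textbf{18} (2011), 909--920.

\bibitem[VDN92]{VDN92}
D.~Voiculescu, K.~Dykema, and A.~Nica, \emph{Free random variables}, CRM Monograph Series, vol.~1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
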